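\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\S{{\mathbf S}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Y{{\mathcal Y}}
\def\PSL{{\mathrm{PSL}}}

\begin{document}

\title{Cyclic branched covers of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n>2$, every prime alternating link is determined by its $n$-fold cyclic
branched cover, apart from an explicit family of torus links whose twins we
list. We also compare covers of different degrees $n,m>2$, the larger being at
least $6$. If the $n$-fold cover of a hyperbolic alternating knot is the
$m$-fold cover of another knot, then the latter is alternating and is read off
from a diagram of the former. For this we show that, for any hyperbolic knot
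and any $n\ge6$, the group of deck transformations has at most two conjugates
in the group of orientation-preserving isometries of the cover.
\end{abstract}

\section{Introduction}

An oriented link $L$ in the $3$-sphere has an \emph{$n$-fold cyclic branched
cover} $M(L,n)$ for each $n\ge2$, defined by sending every meridian to
$1\in\Z/n$. An \emph{$n$-twin} of $L$ is a link $L'$, not equivalent to $L$,
with $M(L',n)\cong M(L,n)$. Throughout, links are oriented up to reversing all
components at once, and prime links are non-split. Homeomorphisms of
$3$-manifolds preserve orientation; the other ones are accounted for by taking
mirror images.

Twins exist in every degree, even among hyperbolic knots \cite{N,S,Z}.
Paoluzzi \cite{P} proved that, for $n>2$, no knot is an $n$-twin of a prime
alternating knot (see \cite{P2} for a recent survey). We address two
restrictions in this result: that the branch sets are connected, and that the
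degree of the cover is known in advance.

The statement does not carry over to links unchanged, but its failure can be
described completely. Orient the torus link $T(2,k)$ as a closed $2$-braid.
For $\epsilon=\pm1$, let $T_\epsilon(p,q)$ be the union of the torus knot
$T(p,q)$ and the core of one of the two Heegaard solid tori, chosen and
oriented so that the linking number is $\epsilon p$.

\begin{Theorem}\label{t:main}
Let $L$ be a prime alternating link and $n>2$. Then $L$ has no $n$-twins,
except possibly when $n$ is odd and, up to mirror image, $L=T(2,2nq)$ with
$q\ge2$ prime to $n$. The $n$-twins of this link are precisely the links
$T_\epsilon(n,q)$ with $\gcd(n,q+\epsilon)=1$, and they are not alternating.
\end{Theorem}

Thus hyperbolic alternating links never have $n$-twins for $n>2$, whereas
$T(2,12)$ has the $3$-twin $T_{-1}(3,2)$.

When the degrees differ there is a natural source of coincidences. Call a
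\emph{chain} an alternating knot diagram $\Delta$ on the $2$-sphere which
avoids the poles and along which, up to isotopy, the latitude has a single
local maximum. Let $\Delta_k$ be the alternating link whose diagram is the
preimage of $\Delta$ in the $k$-fold cover of the sphere branched at the poles.
For instance, the closure of the braid $\sigma_1\sigma_2^{-1}$ is a chain, and
then $\Delta_k$ is the closure of $(\sigma_1\sigma_2^{-1})^k$. We shall see that
$M(\Delta_m,n)\cong M(\Delta_n,m)$ for every chain.

\begin{Theorem}\label{t:degrees}
Let $L$ be a hyperbolic alternating link and $L'$ any link, with
$M(L,n)\cong M(L',m)$ for some $n,m>2$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\gcd(n,m)>2$;
\item $L$ is a knot and $n\ge6$, or $L'$ is a knot and $m\ge6$.
\end{enumerate}
Then either $n=m$ and $L'$ is equivalent to $L$, or $L=\Delta_m$ and
$L'=\Delta_n$ for some chain $\Delta$. In particular $L'$ is alternating.
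\end{Theorem}

Let us comment on the hypotheses. Degree $2$ is of a different nature because
of Conway mutation \cite{G}, and we do not consider it. Composite knots have
twins in all degrees (see \cite{P2}). Torus knots must be left out of
Theorem~\ref{t:degrees}, since $M(T(2,9),18)\cong M(T(3,5),15)$ \cite{Mi}. On
the other hand, we do not know whether the alternative (a) or (b) is needed.
When both links are knots, the only cases left open are
$\{n,m\}=\{3,4\}$, $\{3,5\}$ and $\{4,5\}$.

The main point is to make two groups of deck transformations commute. For knots
with a common hyperbolic cover of the same degree this was done by Zimmermann
\cite{Z}. Reni and Zimmermann \cite{RZ} treated two degrees that are not powers
of $2$, under one of three assumptions: the degrees share an odd prime, or the
group of orientation-preserving isometries is solvable, or one knot is neither
strongly invertible nor self-symmetric. Mecchia \cite{Mec} restricted the
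non-solvable groups that can occur, and such groups are also the main
difficulty in \cite{BFMPZ}. The next result removes them from degree $6$ on. It
holds for arbitrary hyperbolic knots, and its proof uses the classification of
finite simple groups.

\begin{Theorem}\label{t:isom}
Let $K$ be a hyperbolic knot and $n\ge6$. The group of deck transformations of
$M(K,n)$ has at most two conjugates in $\mathrm{Isom}^+(M(K,n))$, and they
commute. In particular, the lifts of the symmetries of $K$ form a subgroup of
index at most $2$.
\end{Theorem}

Once the two groups commute, we follow the plan of \cite{P}. One group induces
a period of $L$ with trivial quotient. The period can be seen on an alternating
diagram, and this forces the two components of the quotient link to be
exchangeable. Visibility was proved for knots by Costa and Quach Hongler
\cite{CQ}, and by Boyle \cite{Bo} for odd prime orders; we adapt the approach
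of \cite{CQ} to links. The diagram moves of \cite{P} are replaced by the
observation that the quotient link is a $2$-bridge link.

\bigskip

Section~\ref{s:quotients} determines the quotient diagrams.
Section~\ref{s:symmetry} deduces the symmetry of the quotient and studies
commuting groups of deck transformations. Theorem~\ref{t:isom} is proved in
Section~\ref{s:isom}, and Theorems~\ref{t:main} and~\ref{t:degrees} in
Section~\ref{s:proof}.

\section{Quotient diagrams of alternating links via periods}\label{s:quotients}

\begin{definition}
A \emph{period} of a link $L$ is a rotation $\psi$ of $\S^3$ of finite order
that preserves $L$ and whose axis misses $L$. It is \emph{visible} on a diagram
if it preserves the diagram and its axis is the circle perpendicular to the
projection sphere at the poles.
\end{definition}

\begin{Proposition}\label{p:visible}
A period $\psi$ of order $m>2$ of a hyperbolic alternating link $L$ is, up to
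conjugacy, visible on a reduced alternating diagram.
\end{Proposition}

\begin{proof}
Let $D$ be a reduced alternating diagram of $L$ on a sphere $\Sigma$. We use
its canonical decomposition; see \cite{QW} or \cite[Section 2]{CQ}, where links
are allowed. This is a family of disjoint circles, unique up to isotopy and
each meeting $D$ in four points, that cuts $D$ into \emph{jewels} and
\emph{twisted bands}. A flype moves a crossing along the twisted band
containing it. We add a small circle about each crossing that lies in no
twisted band. Such a crossing is regarded as a twisted band of its own, the
band being part of the black checkerboard surface. (The colours are fixed by
the type of the crossings, so flypes preserve them.)

Take disjoint spheres having these circles as equators. They cut $\S^3$ into
pieces of two kinds. A jewel piece $X$ contains no crossing, and $\Sigma\cap X$
cuts it into two balls. A band piece $X$ is the complement of $k\ge1$ balls
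strung on an unknotted closed band with some half-twists. The band meets $X$ in
$k$ rectangles, each bounded by two arcs of $L$ and two arcs of equators, and
cutting along them turns $X$ into a solid torus. Let $Y\supset L$ be the
$2$-complex formed by the spheres with their equators, the surfaces
$\Sigma\cap X$ of the jewel pieces, and the rectangles. A flype turns some
balls over and slides a half-twist along its band. So, like a flat
homeomorphism, it carries $Y$ to the complex of the new diagram, up to isotopy.

By the flyping theorem \cite{MT}, every homeomorphism of $(\S^3,L)$ is isotopic
through maps of pairs to a composite of flypes and flat homeomorphisms. Hence
$\psi$ is isotopic to a map permuting the cells of $Y$. A further isotopy makes
this map periodic. We do this first on $Y$, skeleton by skeleton. We then treat
the complementary balls and solid tori: a periodic map of the boundary that
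extends inside has a periodic extension, and extensions are unique up to
isotopy. Since $L$ is hyperbolic, isotopic periodic maps are conjugate, by the
orbifold theorem \cite{BLP} and Mostow rigidity. We may therefore assume that
$\psi(Y)=Y$.

The axis $a$ of $\psi$ misses the spheres. Indeed, a sphere meeting $a$ is
invariant. As $m>2$ it cannot contain $a$, so its sides are preserved. Its four
points on $L$ are permuted freely, so $m=4$. Its image in the quotient is then
a sphere crossing the quotient link exactly once, which is absurd. Thus $a$
lies in an invariant piece $X$, and the balls complementary to $X$, having no
fixed point, are permuted freely.

If $X$ is a jewel piece, then $\psi$ preserves the two balls of
$X\setminus\Sigma$, again because $m>2$. It rotates each of them, so $a$ is
perpendicular to $\Sigma$ at two points. If $X$ is a band piece, $\psi$ rotates
the string of balls and acts freely on a solid torus neighbourhood of the band
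and the balls. Then $a$ is the core of the complementary solid torus. In the
quotient we find an unknotted band around the axis, with $m$ times fewer balls
and half-twists (the latter counted relative to the equators).

In both cases we get a diagram of the quotient link, with the axis at the
poles, by filling each ball of the quotient with the part of $D$ contained in
one of its preimages. Choose each time the preimage with fewest crossings. The
lift is a diagram of $L$ on which $\psi$ is visible, and it has no more
crossings than $D$. It is thus minimal, hence reduced and alternating \cite{T}.
\end{proof}

\begin{Proposition}\label{p:chain}
Let $\psi$ be a period visible on a reduced alternating diagram $D$ of a prime
link $L$. If $L/\langle\psi\rangle$ is the trivial knot, then
$\Delta=D/\langle\psi\rangle$ is a chain.
\end{Proposition}

\begin{proof}
The diagram $\Delta$ is alternating and has determinant $1$, so its Tait graph
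has a single spanning tree. Every edge is thus a loop or a bridge. In other
words, through each crossing $x$ passes a circle $\gamma_x$ that meets $\Delta$
only at $x$ and is crossed there by both strands. Two of these circles cannot
be forced to meet in a face, since closed curves on a sphere cross an even
number of times. So we can take them disjoint and away from the poles. Each
$\gamma_x$ separates the poles, for otherwise it would lift and exhibit a
nugatory crossing of $D$.

We may therefore assume that the $\gamma_x$ are parallels. Between two
consecutive ones there is no crossing, and since $\Delta$ is connected we find
there two disjoint arcs joining the two circles. Each polar disc contains a
single arc. An isotopy fixing the poles makes the arcs of the first kind
monotone and leaves one critical point on each of the two others.
\end{proof}

\section{Symmetry of the quotients and commuting groups}\label{s:symmetry}

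Let $\Delta$ be a chain, $\Lambda$ the trivial knot it represents, and
$\Lambda'$ the axis through the poles. The latitude extends to a height
function on $\S^3$ with one maximum on each of $\Lambda$ and $\Lambda'$. So
$\Lambda\cup\Lambda'$ is a $2$-bridge link, and its components are exchanged by
a homeomorphism of $\S^3$ \cite[Chapter 12]{BZ}. Consequently:
\begin{equation}\label{e:exchange}
\text{the preimage of $\Lambda'$ in $M(\Lambda,n)=\S^3$ is equivalent to
$\Delta_n$.}
\end{equation}
The $\Z/n\times\Z/m$ cover branched with order $n$ along $\Lambda$ and $m$
along $\Lambda'$ is therefore both $M(\Delta_m,n)$ and $M(\Delta_n,m)$, as
announced.

Now let $M$ be a closed oriented hyperbolic $3$-manifold. A \emph{covering
group} is a group $H$ of isometries, of order $n>2$, which is the group of deck
transformations for some identification $M\cong M(L,n)$. Its non-trivial
elements have the same fixed-point set $F_H$. It has a generator, unique up to
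inversion, that rotates by $\pm2\pi/n$ about every component of $F_H$. This
generator determines the orientation of $L$. So conjugate covering groups give
equivalent links, and the normaliser of $H$ acts on $H$ by $\pm1$.

As $L$ is not the trivial knot, the Smith conjecture \cite{MB} shows that $H$
is the whole pointwise stabiliser of $F_H$. Hence distinct covering groups
intersect trivially, and an isometry that normalises a non-trivial subgroup of
$H$ normalises $H$. The next two lemmas adapt the Sylow arguments of
\cite{Z,RZ} to links.

\begin{Lemma}\label{l:commute}
Let $H\ne H'$ be covering groups, of orders $n$ and $m$, for links $L$ and $L'$.
\begin{enumerate}[(i)]
\item If a non-trivial element of $H'$ centralises $H$, then $H$ and $H'$
commute.
\item If they commute, then $H'$ induces a period of $L$ of order $m$, and
$F_{H'}$ is the preimage of its axis. Moreover $M/HH'=\S^3$, the images
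$\Lambda,\Lambda'$ of $F_H,F_{H'}$ are disjoint trivial knots, and the elements
of $HH'$ with fixed points lie in $H\cup H'$.
\item Let $\Y$ consist of one covering group or of two commuting ones. A
covering group containing an element $x$ of order $>2$ that preserves $\Y$
commutes with the members of $\Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The group $H$ normalises $H'$, so the square of its generator centralises
$H'$. Hence $H'$ normalises $H$ too, and $[H,H']\le H\cap H'=1$.

(ii) The group $H'$ acts faithfully on $M/H=\S^3$ with a fixed point, so it is
a group of rotations about a trivial knot $a$. The set $F_{H'}$ is
$H$-invariant and maps onto $a$, so it is the preimage of $a$. If $F_H$ met
$F_{H'}$ they would share a component, because commuting rotations of order
$>2$ fixing a point have the same axis. This component would be the whole of
$F_{H'}$ and, by symmetry, of $F_H$, giving $H=H'$. The remaining claims follow
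by symmetry.

(iii) If $x$ normalises each member, then $x^2$ centralises it and (i) applies.
Suppose that $x$ exchanges the members $H_1,H_2$. It then acts on
$M/H_1H_2=\S^3$ exchanging the two branch curves. If $x^2$ inverted $H_i$, it
would reverse one of these curves and fix a point on it. This is impossible,
since $x$ and $x^2$ have the same fixed circle in $\S^3$. So (i) applies again.
\end{proof}

\begin{Lemma}\label{l:sylow}
Let $G\le\mathrm{Isom}^+(M)$ and let $p^k>2$ be a prime power. Let $\mathcal C$
be a $G$-invariant set of covering groups in $G$ whose orders are divisible by
$p^k$. Suppose that a maximal commuting subset $\Y$ of $\mathcal C$ has at most
two members. Then the stabiliser $B$ of $\Y$ contains a Sylow $p$-subgroup of
$G$, and each member of $\mathcal C$ is conjugate to a member of $\Y$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:commute}(iii), a member of $\mathcal C$ whose $p$-part lies in
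$B$ belongs to $\Y$. A Sylow $p$-subgroup $P$ of $B$ contains the $p$-parts of
the members of $\Y$. Hence $N_G(P)\le B$, and $P$ is a Sylow subgroup of $G$.
The last claim follows from Sylow's theorem.
\end{proof}

\begin{Proposition}\label{p:pair}
In Lemma~\ref{l:commute}, suppose that $H$ and $H'$ commute and that $L$ is a
hyperbolic alternating link. Then $L=\Delta_m$ and $L'=\Delta_n$ for some chain
$\Delta$, and no third covering group commutes with both $H$ and $H'$.
\end{Proposition}

\begin{proof}
Propositions~\ref{p:visible} and~\ref{p:chain} apply to the period induced by
$H'$. So $\Lambda$ is given by a chain $\Delta$ with axis $\Lambda'$, and
$L=\Delta_m$. The link $L'$ is the preimage of $\Lambda'$ in $M(\Lambda,n)$,
which is $\Delta_n$ by (\ref{e:exchange}).

The $2$-bridge link $\Lambda\cup\Lambda'$ is hyperbolic, because $M$ is. A
third covering group would act on it, preserving both oriented components. The
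action would be faithful by Lemma~\ref{l:commute}(ii), so we would get such an
isometry $\rho$ of the complement of order $>2$. By \cite{AR}, a $2$-bridge
link has only its upper and lower unknotting tunnels, and they are geodesics
joining the two cusps. So $\rho^2$ fixes one of them pointwise. As it acts on
the cusp tori by translations, $\rho^2=1$, a contradiction.
\end{proof}

\section{Isometries of covers of large degree}\label{s:isom}

In this section we prove Theorem~\ref{t:isom}. The manifold $M=M(K,n)$ is
hyperbolic by the orbifold theorem. We will use the following consequence of
Mecchia's results \cite[Corollary in Section 1]{Mec}.

\begin{quote}
(M) Let $Q$ be a finite perfect group, simple modulo its centre, of
orientation-preserving diffeomorphisms of a closed orientable $3$-manifold. If
the fixed-point set of some involution of $Q$ is a circle, then
$Q\cong\PSL_2(q)$ with $q$ odd.
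\end{quote}

We also need two lemmas.

\begin{Lemma}\label{l:free}
Let $z$ be an isometry of $M$ of prime order $\ell$. Suppose that $z$
normalises a group of isometries $J$ of order prime to $\ell$, with
$M/J=\S^3$, and that $z$ acts freely on $M/J$. Then $z$ lies in no group
$E\cong\Z/\ell\times\Z/\ell$ acting freely on $M$.
\end{Lemma}

\begin{proof}
The covering $M\to M/\langle z\rangle$ defines a class in
$H_3(\Z/\ell)\cong\Z/\ell$. It is pulled back from
$\S^3\to\S^3/\langle z\rangle$ by a map of degree $|J|$, so the class is
non-zero. If $E=\langle z,x\rangle$ acted freely, the covering would also be
pulled back from $M/\langle x\rangle\to M/E$ by a map of degree $\ell$, and the
class would vanish.
\end{proof}

\begin{Lemma}\label{l:simple}
Let $S$ be a non-abelian finite simple group and $T$ a cyclic subgroup of odd
order $\ge7$. Suppose that $T$ is the centraliser of each of its non-trivial
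elements and that $|N_S(T):T|=2$. Then either $S=\PSL_2(q)$, or
$S=\mathrm{Sz}(q)$ and $|T|=q-1$.
\end{Lemma}

\begin{proof}
The generators of $T$ fall into at least three conjugacy classes, which
excludes the alternating groups. The sporadic groups and the Tits group have no
such subgroup \cite{At}. Let $S$ be of Lie type. As $T$ is a Hall subgroup, if
the characteristic $p$ divides $|T|$ then the Sylow $p$-subgroups are cyclic
and $S=\PSL_2(p)$. Otherwise $T$ is a maximal torus whose relative Weyl group
has order at most $2$. Such tori exist only in types $A_1$, $A_2$, ${}^2\!A_2$,
${}^2\!B_2$ and ${}^2G_2$ (see \cite[Section 3.3]{Ca}). In the last two types
they have order $q-1$, which is even for ${}^2G_2$. In types $A_2$ and
${}^2\!A_2$ they have order $(q^2-1)/d$, with $d=\gcd(3,q\mp1)$, and contain a
subgroup of order $(q\mp1)/d$ centralised by $\mathrm{SL}_2(q)$. This subgroup
must be trivial, which forces $|T|\le5$.
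\end{proof}

\subsection*{A minimal counterexample}

Let $H=\langle h\rangle$ be the covering group and $C=F_H$, a closed geodesic.
The normaliser $N$ of $H$ is the stabiliser of $C$. The subgroup $A$ preserving
the orientation of $C$ is abelian and is the centraliser of $H$. The group
$A/H$ acts faithfully on $C$, so it is cyclic. The elements of $N\setminus A$
are involutions that invert $A$; we call them \emph{inversions}.

An inversion induces a strong inversion of $K$. The preimage of the axis of the
latter consists of arcs joining two points of $C$, so the fixed-point set of an
inversion is a single circle. Note also that, as $n\ge6$, the stabiliser of a
point of $C$ is cyclic or dihedral and lies in $N$.

A conjugate $H^*\ne H$ that commutes with $H$ maps onto the only subgroup of
order $n$ of $A/H$. By Lemma~\ref{l:commute}(ii) this determines $F_{H^*}$, so
there is at most one such conjugate. It thus suffices to show that $H$ commutes
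with all its conjugates.

Suppose not. Let $G\ge H$ be a minimal group of orientation-preserving
isometries in which some conjugate of $H$ does not commute with $H$. From now
on $N$, $A$ and conjugates are taken in $G$. Let $\Y$ be the set of conjugates
commuting with $H$, and $B$ its stabiliser. Then $A$ is normal in $B$ and
$|B:A|$ divides $4$. By Lemma~\ref{l:commute}(iii), only members of $\Y$ have
an element of order $>2$ in $B$. By minimality, every proper subgroup of $G$
containing $H$ lies in $B$. In particular $B\neq G$, and $G$ is generated by
the conjugates of $H$.

Let $\Gamma_H\le\Gamma$ be the orbifold fundamental groups of $M/H$ and $M/G$.
Since $\Gamma_H$ is generated by conjugates of a meridian $\mu$ of order $n$,
the group $\Gamma$ is normally generated by $\mu$. So the underlying space of
$M/G$ is simply connected, and $|H_1(\Gamma)|$ divides $n$. We record two
consequences.

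\begin{enumerate}[(I)]
\item \emph{If a prime $\ell$ does not divide $n$, the singular set of $M/G$
contains no cycle all of whose edges have order divisible by $\ell$.} Indeed,
the linking number with such a cycle would map $\Gamma$ onto $\Z/\ell$.

\item \emph{Let $W$ be a finite-dimensional $G$-module over a field, each of
whose non-zero submodules contains a non-zero $H$-fixed vector. Then
$H^1(G;W)=H^1(\Gamma;W)$, and $H^2(G;W)$ injects into $H^2(\Gamma;W)$.} Indeed,
$H_1(\Gamma_H)=\Z/n$, so $h-1$ is surjective on $H_1(M)$. It is then bijective
on the span of the image of any equivariant map $H_1(M)\to W$. Hence
$H^1(M;W)^G=0$, and we apply the inflation--restriction sequence.
\end{enumerate}

\subsection*{Step 1: the core of $B$ is central}

Let $Z$ be the largest normal subgroup of $G$ contained in $B$. If $Z$
contained an inversion, it would contain $h^2$ and all its conjugates, which is
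impossible. So $Z\cap N\le A$. The squares of the elements of $Z$ therefore
generate a normal subgroup of $G$ inside $A$. Any such subgroup commutes with
all conjugates of $H$, so it is central. If $z\in Z\setminus N$, then
$y=h^{-1}h^z\in Z$ has order $n$ and is inverted by $z$, while $y^2$ is
central. This contradicts $n\ge6$. Hence $Z\le A$, and $Z$ is the centre of
$G$. Moreover $Z\cap H=1$, since $H$ is not normal.

We use bars for images in $\bar G=G/Z$. As $\bar B$ contains no non-trivial
normal subgroup of $\bar G$,
\begin{equation}\label{e:TI}
N_{\bar G}(X)\le\bar B\quad\text{for every subgroup }1\ne X\le\bar A.
\end{equation}
Let $S$ be a minimal normal subgroup of $\bar G$. It is not in $\bar B$, so
$\bar G=S\bar H$.

\subsection*{Step 2: $S$ is not abelian}

Suppose that $S$ is an elementary abelian $\ell$-group. Then $\bar H$ acts on
it faithfully and irreducibly, so $\ell\nmid n$. Let $Q$ be the Sylow
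$\ell$-subgroup of the nilpotent preimage of $S$. By minimality
$G=Q\rtimes H$. Since $Q=[Q,H]$, the group $H$ fixes no non-trivial element of
$Q/Q'$, and so $Q\cap Z\le Q'$. Also $N=H\times C_Q(H)=A$.

An element of order prime to $\ell$ is conjugate into $H$. So a point
stabiliser is either an $\ell$-group or a conjugate of $H$. The points with a
non-trivial stabiliser of the first kind project to a graph without free ends,
which is empty by (I). Thus $Q$ acts freely, and the singular set of $M/G$ is a
circle.

Suppose that $Q\cap Z$ contains an element $z$ of order $\ell$. It acts freely
on $M/H$, so by Lemma~\ref{l:free} it generates the only subgroup of order
$\ell$ of $Q$. As $Q'\ne1$, the group $Q$ is generalised quaternion. Then
$|S|\le4$ and $n\le3$, a contradiction. So $Q\cong S$.

Let $k$ be an algebraic closure of $\F_\ell$. For a character $\chi$ of $H$,
let $k_\chi$ be the corresponding $G$-module. Choose $\chi$ and a non-zero
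class $x\in H^1(G;k_\chi)=\mathrm{Hom}_H(Q,k_\chi)$; then $\chi$ is faithful.
The groups $H^*(\Gamma;k_\chi)$ are computed from the cells of $M/G$ off the
singular circle, so their Euler characteristic is zero. They vanish in degrees
$0$ and $3$ but not in degree $1$. Hence $H^2(\Gamma;k_\chi)\ne0$, and by
Poincar\'e duality $H^1(\Gamma;k_{\chi^{-1}})\ne0$.

Let $0\to k\to W\to k_{\chi^{-1}}\to0$ be the non-split extension defined by
$x$. Since $H^2(\Gamma;k)=0$, a non-zero class of $H^1(\Gamma;k_{\chi^{-1}})$
lifts to $H^1(\Gamma;W)$, which equals $H^1(G;W)$ by (II). We obtain a non-zero
$y\in H^1(G;k_{\chi^{-1}})$ with $x\cup y=0$. But $\chi\ne\chi^{-1}$, so $x$
and $y$ restrict to linearly independent classes of $H^1(Q;k)$. As $Q$ is
elementary abelian, their cup product is non-zero, a contradiction.

\subsection*{Step 3: $S\cong\PSL_2(q)$ with $q$ odd}

Let $Q$ be the commutator subgroup of the preimage of $S$. It is a perfect
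central extension of $S$, and $G=QH$ by minimality. If $B=A$, then
(\ref{e:TI}) shows that $\bar G$ is a Frobenius group with abelian complement
$\bar A$. It is then solvable by Thompson's theorem. So $B\neq A$.

Choose $b\in B\setminus A$, an inversion if there is one. The image $d$ of
$h^{-1}h^b$ lies in $\bar A\cap S$. It has order $n$ or $n/2$: in all cases $b$
inverts $h^{-1}h^b$, so the central powers of the latter have order at most
$2$. The group $\bar H$ centralises $d$ and permutes the simple factors of $S$
transitively. Hence the component $d_1$ of $d$ in the first factor has order
$>2$. By (\ref{e:TI}), $d_1\in\bar B$. Then $d_1^2$ lies in $\bar N$ and
centralises $d$, so $d_1^2\in\bar A$. By (\ref{e:TI}) again, any other factor
would lie in the solvable group $\bar B$. So $S$ is simple. Its centraliser in
$\bar G$ is trivial, being an abelian normal subgroup.

If $G$ contains an inversion $\tau$, then $Q$ meets the coset $\tau H$, which
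consists of inversions, and (M) gives the claim.

Assume now that there is no inversion. Then $C$ projects to a circle component
of the singular set. The linking number with it is a homomorphism
$\Gamma\to\Z/n$. On the conjugates of $\mu$ that generate $\Gamma_H$, it agrees
with the projection $\Gamma_H\to H$. So it descends to $G$, and $G=Q\rtimes H$.
It follows that $A\cap Q\cong A/H$ is cyclic. Let $T$ be its image in $S$, and
pick $s\in(B\cap Q)\setminus A$. By (\ref{e:TI}), every non-trivial subgroup of
$T$ has normaliser $\bar B\cap S=T\langle\bar s\rangle$ in $S$, in which $T$
has index $2$. Note that $d\in T$.

\emph{Suppose that $|T|$ is even.} Let $P$ be a Sylow $2$-subgroup of
$T\langle\bar s\rangle$, the centraliser of the involution of $T$. If $|P|>4$,
the Frattini subgroup of $P$ is a non-trivial subgroup of $T$, so $P$ is a
Sylow subgroup of $S$. If $|P|=4$, a Sylow $2$-subgroup of $S$ contains $P$ as
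a self-centralising subgroup, so it has order $4$ or maximal class. In both
cases $S$ has $2$-rank two. By \cite{ABG} it is $\PSL_2(q)$, $\PSL_3(q)$ or
$\mathrm{PSU}_3(q)$ with $q$ odd, $\mathrm{PSU}_3(4)$, $A_7$ or $M_{11}$. Only
in the first has the centraliser of an involution a cyclic subgroup of
index~$2$.

\emph{Suppose that $|T|$ is odd and $n$ is even.} The involution $t$ of
$\bar H$ is not in $S$, and $4$ does not divide $|C_S(t)|$. So a Sylow
$2$-subgroup of $S\langle t\rangle$ has maximal class, and those of the simple
group $S$ are dihedral. By \cite{GW}, $S$ is $\PSL_2(q)$ with $q$ odd, or
$A_7$. In $A_7$ no subgroup of odd prime order has a normaliser with a cyclic
subgroup of index $2$.

\emph{Suppose that $|T|$ and $n$ are odd.} Then $|T|\ge n\ge7$. The Sylow
subgroups of $T$ are Sylow subgroups of $S$, so $\bar s$ inverts $T$ by
Burnside's transfer theorem. Lemma~\ref{l:simple} applies, and it remains to
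exclude characteristic $2$.

If $S=\mathrm{Sz}(q)$, the odd order group $\bar H$ centralises $T$, so it
normalises both Borel subgroups containing $T$. These would lie in
$T\langle\bar s\rangle$, which is absurd.

Let $S=\PSL_2(2^f)$, so that $f\ge3$. The Schur multiplier is trivial, so
$Q\cong S$ and $s$ is an involution. The torus $T$ is self-centralising in
$\mathrm{Aut}(S)$, so $\bar h\in T$ and $hh^s\in Z$. Put $J=HH^s$; then
$M/J=\S^3$ by Lemma~\ref{l:commute}. If $s$ acted freely on $M/J$, all
involutions of $Q$, being conjugate, would act freely on $M$, against
Lemma~\ref{l:free}. So $s$ fixes a circle in $M/J$. Now $Q$ acts faithfully on
$M_1=M/\langle hh^s\rangle$, and $s$ inverts the odd order group
$J/\langle hh^s\rangle$. Hence $s$ fixes exactly one point of $M_1$ over each
point of that circle. Its fixed-point set in $M_1$ is connected, contradicting
(M).

\subsection*{Step 4: the adjoint module}

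We have $S=\PSL_2(q)\le\bar G\le\mathrm{P\Gamma L}_2(q)$, where $q\geq5$ is a
power of an odd prime $p$. First, $p\nmid n$. Otherwise Lemma~\ref{l:sylow}
shows that $\bar A$ contains a Sylow $p$-subgroup $U$ of $S$. As $U$ is
self-centralising in $\mathrm{Aut}(S)$, we get $\bar H\le U$ and $p=n\ge7$. But
by (\ref{e:TI}) the group $N_S(U)/U$, of order $(q-1)/2$, embeds in $B/A$, so
$q\in\{5,9\}$, a contradiction. In particular $p\nmid|\bar G:S|$.

We now borrow an idea from the deformation theory of Galois representations.
Let $W=\mathfrak{sl}_2(\F_q)$, a simple self-dual $\F_p\bar G$-module. It has
three further properties.

\emph{The element $h$ has a non-zero fixed vector.} The least positive power of
$\bar h$ in $\mathrm{PGL}_2(q)$ has a non-zero fixed subspace. On it $\bar h$
acts semilinearly, and Galois descent gives a fixed vector.

\emph{$H^1(\bar G;W)=0$.} For $q\ne5$ this follows from $H^1(S;W)=0$
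\cite[Lemma 2.48]{DDT}. For $q=5$ we have $\bar G=\mathrm{PGL}_2(5)$, since
$n\ge6$. The split torus, of order $4$, acts on the line $H^1(U;W)$ by the
square of a faithful character, so there is no invariant class.

\emph{$H^2(\bar G;W)\ne0$.} Let $R$ be the ring of Witt vectors of length two
over $\F_q$. Reduction from
$\mathrm{PGL}_2(R)\rtimes\mathrm{Gal}(\F_q/\F_p)$ to $\mathrm{P\Gamma L}_2(q)$
has kernel $W$, and does not split over $U$. Indeed, let $g\in\mathrm{SL}_2(R)$
lift $u_c=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$, $c\neq0$,
and have trace $2+pa$. If $p>3$, then $g^p=1+p(g-1)\ne1$. If $p=3$, then
$g^3=1$ forces $a\equiv-1$. But for commuting lifts of $u_c$ and $u_1$ the
values of $a$ are in the ratio $c^2$, as one sees by comparing discriminants,
and $c^2\ne1$ for some $c$.

Since $\mathrm{Hom}(Z,W)^{\bar G}=0$, the last two properties pass to $G$. By
(II) and self-duality,
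\[
H^1(\Gamma;W)=0,\qquad H_1(\Gamma;W)=0,\qquad H^2(\Gamma;W)\ne0 .
\]
We use Farrell cohomology $\hat H^*$ \cite[Chapter X, \S\S3 and 7]{Br}. As
$\Gamma$ is a virtual Poincar\'e duality group of dimension $3$, there is an
exact sequence
\[
H^1(\Gamma;W)\to\hat H^1(\Gamma;W)\to H_1(\Gamma;W)\to H^2(\Gamma;W)\to
\hat H^2(\Gamma;W).
\]
Moreover $\hat H^*(\Gamma;W)$ is the product of the groups
$\hat H^*(N_\Gamma(P);W)$ over the conjugacy classes of subgroups $P$ of order
$p$. So for some $P$,
\[
\hat H^1(N_\Gamma(P);W)=0\quad\text{and}\quad\hat H^2(N_\Gamma(P);W)\ne0 .
\]

By (I), the axis of $P$ is reversed by an element of $\Gamma$. Hence
$N_\Gamma(P)=E_1*_{E_0}E_2$, where $E_0$ is the cyclic group of rotations about
the axis and $E_1,E_2$ are dihedral. The Sylow $p$-subgroup of $E_0$ is
inverted in $G$, so it meets $Z$ trivially and embeds in $S$. It is thus $P$,
and its generator acts on $W$ as a non-trivial unipotent element $u$ of $S$.

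If $p=3$, then $W$ is a free $\F_pP$-module. All the groups $\hat H^*(E_i;W)$
vanish, and so does $\hat H^2(N_\Gamma(P);W)$ by the Mayer--Vietoris sequence.

If $p>3$, the norm $(u-1)^{p-1}$ is zero on $W$, so
$\hat H^0(E_i;W)=W^{E_i}$. The vanishing of $\hat H^1(N_\Gamma(P);W)$ then
gives $W^{E_0}=W^{E_1}+W^{E_2}$. Let $\nu=\log u\in W$, so that
$W^P=\F_q\nu$. The vector $\nu$ is fixed by $E_0$ and negated by the other
elements of $E_1$ and $E_2$. The group $N_\Gamma(P)$ acts on $\F_q\nu$ by signs
and field automorphisms, through a group of order prime to $p$. So there is an
equivariant projection $\F_q\nu\to\F_p\nu$. It kills $W^{E_1}+W^{E_2}$ but not
$\nu\in W^{E_0}$.

Both cases are contradictory, and Theorem~\ref{t:isom} is proved.\qed

\section{Proof of Theorems~\ref{t:main} and~\ref{t:degrees}}\label{s:proof}

We recall what the orbifold theorem \cite{BLP} and Dunbar's classification
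\cite{D} give in degree $n>2$. The cover of a hyperbolic link is hyperbolic,
except for the $3$-fold cover of the figure-eight knot, which is Euclidean and
arises from no other link or degree $>2$. Any other link with a Seifert fibred
cover is a union of fibres of a Seifert fibration of $\S^3$. Finally, a finite
group acting on a hyperbolic manifold is conjugate to a group of isometries.

\begin{proof}[Proof of Theorem~\ref{t:degrees}]
We may assume that $M=M(L,n)$ is hyperbolic. Let $H$ and $H'$ be the covering
groups of $L$ and $L'$. In case (a), choose a prime power $p^k>2$ dividing $n$
and $m$. Let $\mathcal C$ be the set of all covering groups of order divisible
by $p^k$. By Proposition~\ref{p:pair}, a maximal commuting subset containing
$H$ has at most two members. By Lemma~\ref{l:sylow}, a conjugate of $H'$
commutes with $H$.

In case (b), Theorem~\ref{t:isom} applies to one of the two groups. Its
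conjugates form a set $\Y$ preserved by all of $\mathrm{Isom}^+(M)$, so the
other group commutes with it by Lemma~\ref{l:commute}(iii).

In both cases, either $H$ and $H'$ are conjugate, or
Proposition~\ref{p:pair} provides the chain.
\end{proof}

Taking $m=n$ proves Theorem~\ref{t:main} for hyperbolic links. By Menasco's
theorem \cite{Me}, the other prime alternating links are the $(2,k)$-torus
links, with either orientation when $k$ is even. For the same reason
$T_\epsilon(n,q)$, which has two components one of which is knotted, is not
alternating. It remains to prove the following.

\begin{Proposition}\label{p:torus}
The twins of the $(2,k)$-torus links in degree $n>2$ are those listed in
Theorem~\ref{t:main}.
\end{Proposition}

\begin{proof}
Let $L'$ be a union of fibres of the $(p,q)$-fibration of $\S^3$, and let
$f_p,f_q$ be the special fibres, of multiplicities $p,q\ge1$. If $p=1$ we
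choose $f_p$ outside $L'$, and likewise for $q$. Suppose that $L'$ is neither
trivial nor a Hopf link. It then contains $r\ge1$ regular fibres, and the base
of the associated orbifold has at least three cone points and is not
$S^2(2,2,n)$. The group of this base is therefore not metacyclic, and $M(L',n)$
is not a lens space. The two Hopf links give $L(n,1)$ and $L(n,-1)$, which are
distinct. So Hopf links have no twins, and we leave them aside.

Let $\lambda$ be the linking number of a regular fibre with $L'$, and put
$\delta=\gcd(n,\lambda)$ and $u=n/\delta$. The fibration lifts to $M(L',n)$,
with degree $u$ on the fibres and $\delta$ on the base. Counting degrees gives
the following description, together with the same statements for $f_q$.
\begin{itemize}
\item Over a regular fibre in $L'$ lies one fibre, of multiplicity $u$.
\item If $f_p\subset L'$, then $p$ is prime to $\delta$, and over $f_p$ lies
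$s_p=1$ fibre, of multiplicity $pu$.
\item If $f_p\not\subset L'$, then over $f_p$ lie $s_p=\gcd(n,\lambda/p)$
fibres of multiplicity $ps_p/\delta$. This number divides both $p$ and
$\lambda/\delta$, so it is prime to $u$.
\end{itemize}
The genus $g$ of the base and the Euler number $e$ satisfy
\begin{equation}\label{e:seifert}
2g=r(\delta-1)+2-s_p-s_q,\qquad |e|=\frac{n}{u^2pq}.
\end{equation}
As $e\ne0$ and the manifold is not a lens space, its fibration with orientable
base is unique \cite[VI.16]{J}. The sign of $e$ gives the handedness of the
fibration of $\S^3$, which we may thus take positive for both links.

Now let $M=M(L,n)\cong M(L',n)$, with $L$ a two-strand torus link. We write
$\delta_0,u_0$ for the invariants of $L$ and put $j=\gcd(n,2)$. We shall use
that, if $u>1$, the components of $L'$ correspond to the fibres of $M$ whose
multiplicity is not prime to $u$, and one of these has multiplicity $u$.

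\begin{enumerate}
\item \emph{$L$ is the $(2,2k)$-torus link, $k\ge2$, with opposite orientations.}
Here $g=0$, there are $n$ exceptional fibres, all of multiplicity $k$, and
$u^2pq=k$. If $u>1$ then $u=k$, which is impossible. So $u=1$ and $pq=k$. The
multiplicities give, say, $p=1$, $q=k$ and $s_p=s_q=n$. Then $r=2$ by
(\ref{e:seifert}), and $s_q=n$ forces opposite orientations. So $L'=L$.

\item \emph{$L=T(2,k)$ with $k$ odd.} If $L'$ is a knot, $L'=L$ by
\cite[Proposition 3]{P}. Otherwise $H_1(M)$ surjects onto $\Z/n$. Let
$t=\gcd(n,k)$. If $j=1$ or $t=1$, then $H_1(M)$ has order $2^{t-1}$ or $k$
respectively, which is prime to $n$. So $j=2$ and $3\le t\le n/2$. Then
$2g=t-1$, and $M$ has one fibre of multiplicity $u_0=n/2t$ and two of
multiplicity $k/t$, all others being regular.
\begin{enumerate}
\item If $u>1$, then $u=k/t$ and $L'$ consists of two regular fibres. So $s_p$
and $s_q$ are even, which forces $u_0=1$ and $4\nmid n$. From $u^2pq=2k$ we see
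that, say, $p$ is even. Then $ps_p/\delta$ is even, but $M$ has no fibre of
even multiplicity.
\item If $u=1$, then $s_p+s_q=r(n-1)+3-t$, where $s_p$ and $s_q$ divide $n$. For
$r=1$ one of them is $1$, as $L'$ is not a knot, and the other lies strictly
between $n/2$ and $n$. For $r=2$ the sum lies strictly between $3n/2$ and $2n$.
For $r\ge3$ it exceeds $2n$. All these are impossible.
\end{enumerate}

\item \emph{$L=T(2,2k)$ with $k\ge2$.} Here $\delta_0=\gcd(n,2k)$,
$2g=\delta_0-j$ and $u^2pq=u_0^2k$. There are two fibres of multiplicity $u_0$
and $j$ of multiplicity $v_0=jk/\delta_0$, all others being regular, and
$\gcd(u_0,v_0)=1$. If $u>1$, then $u\in\{u_0,v_0\}$ and $L'$ consists of
regular fibres. They are coherently oriented, since $\lambda\neq0$.
\begin{enumerate}
\item Let $u=u_0>1$. Then $r=2$ and $pq=k$. The base orbifold has Euler
characteristic $\delta(2/n+1/p+1/q-2)$, so $1/p+1/q=1+1/k$. Hence
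$\{p,q\}=\{1,k\}$ and $L'=L$.

\item Let $u=v_0>1$. Then $r=j$, $s_p=\gcd(n,jq)$, $s_q=\gcd(n,jp)$ and
$s_ps_q=j\delta$. If $u_0>1$, then, say, $s_p=2$. So $j=2$, $s_q=\delta$ and
$2g=\delta-2$. This gives $\delta=\delta_0$ and $u=u_0$, a contradiction. If
$u_0=1$, then $2g=n-j$, whereas (\ref{e:seifert}) gives
$2g\le j\delta+2-3j<n-j$.

\item Let $u=1<u_0$. Then, say, $s_p=2$, so $j=2$ and $2\le\delta_0\le n/2$. By
(\ref{e:seifert}), $s_q=r(n-1)+2-\delta_0$, which cannot divide $n$.

\item Let $u=u_0=1$. Then $n$ divides $2k$, $pq=k$, and
\[
s_p+s_q=(r-1)(n-1)+1+j .
\]
Note that $s_p=n$ forces $p=1$, because $M$ has at most two exceptional fibres.
This excludes $r\ge3$, for which $s_p=s_q=n$.

If $r=2$, then, say, $s_p=n$ and $s_q=j$. So $p=1$ and $q=k$. As $k$ is not
prime to $n$, the fibre $f_q$ is not in $L'$. As $s_q\ne n$, the two components
are coherently oriented. So $L'=L$.

Let $r=1$, so that $s_p+s_q\le3$. If $L'$ were a knot we would have
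$s_ps_q=n>2$. So, say, $f_q\subset L'$, and $M$ has exactly one fibre of
multiplicity $q\ge2$. Hence $j=1$, $q=v_0=k/n$ and $p=n$. Then
$f_p\not\subset L'$, so $L'=T_\epsilon(n,q)$, and the condition $s_p=1$ reads
$\gcd(n,q+\epsilon)=1$.
\end{enumerate}
\end{enumerate}

Conversely, let $n$ be odd, let $q\ge2$ be prime to $n$, and assume that
$\gcd(n,q+\epsilon)=1$. By the description above, $M(T(2,2nq),n)$ and
$M(T_\epsilon(n,q),n)$ both fibre over a surface of genus $(n-1)/2$, with a
single exceptional fibre, of multiplicity $q$. Their Euler numbers have the
same sign and absolute value $1/q$. With only one exceptional fibre these data
determine the manifold, so the two links are $n$-twins.
\end{proof}

\end{document}
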